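\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of the logarithmic equivalence\\
of Welschinger and Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg, Kharlamov and Shustin proved that, for an ample divisor $D$
on a toric Del Pezzo surface with its tautological real structure, the
logarithms of the Welschinger and Gromov-Witten invariants of $nD$ are
both $(c_1\cdot D)\,n\log n+O(n)$. We deduce this from the floor diagram
formula by two elementary estimates, which treat all five surfaces at
once. The lower bound comes from one diagram without long oriented
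paths, and the upper bound from the volume of a simplex. The same
diagram handles configurations with a few imaginary points.
\end{abstract}

\section{Introduction}\label{intro}

Fix a real Del Pezzo surface $\Sigma$, an ample real divisor $D$, and
$c_1(\Sigma)\cdot D-1$ real points in general position. This note
concerns the question: {\it for large $D$, how does the number of real
rational curves in $|D|$ through these points compare with the number
$N_D$ of complex ones?}

The number of real curves varies with the points. J.-Y.~Welschinger
\cite{W} showed that a suitable signed count $W_D$ does not, and so
bounds it from below. Relying on G.~Mikhalkin's correspondence theorem
\cite{Mi}, I.~Itenberg, V.~Kharlamov and E.~Shustin proved that $W_D$ is
positive on toric Del Pezzo surfaces \cite{IKS1}, and then found its
growth \cite{IKS2}. For plane curves of degree $d$ their result reads as
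follows.

\begin{theorem}\label{plane}
Both $\log W_d$ and $\log N_d$ are equal to $3d\log d+O(d)$.
\end{theorem}

The general statement, for any ample divisor on any of the five toric
Del Pezzo surfaces, is Theorem \ref{main} below. Our purpose is to give
it a short proof.

In \cite{IKS2} the lower bound comes from lattice paths which follow a
dyadic sequence of squares inscribed in the Newton polygon. There is one
construction for the plane and another for the quadric, followed by
reductions for the three remaining surfaces. The upper bound is reduced
by deformation theory to the plane, where it rests on the analysis of
Kontsevich's recursion in \cite{DI}. Later proofs, which also reach
non-toric surfaces, extract the lower bound from recursions of
Caporaso-Harris type (see, for instance, \cite{IKS4}) and quote the upper
bound from \cite{IKS2,IKS3}. Other upper bounds for Gromov-Witten
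invariants, of a geometric nature, can be found in \cite{McL,Si}.

The closest to this note is the work of E.~Brugall\'e and G.~Mikhalkin,
who introduced floor diagrams and applied them to the asymptotics in the
plane \cite{BM0,BM,Br}. The idea of estimating $W_D$ by the markings of a
well chosen diagram is theirs.

The only input in our proof of Theorem \ref{main} is their formula for
$N_D$ and $W_D$. It is an exact combinatorial form of the correspondence
theorem, and plays the role which the lattice path algorithm plays in
\cite{IKS2}. To it we add two observations.
\begin{itemize}
\item One can join $n$ copies of a diagram of class $D$ in a zigzag, so
that oriented paths keep bounded length. Then, up to an exponential
factor, every ordering of the resulting diagram is a marking.
\item There are only exponentially many diagrams, and the markings of
each one correspond to integer points of a simplex whose volume is
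inversely proportional to the multiplicity of the diagram. So the
multiplicities cancel.
\end{itemize}
No recursion, dyadic summation, deformation argument or distinction
between the surfaces is needed. The counting tools themselves are
standard: we order a poset level by level, and compare orderings with
volumes (cf.\ \cite{St}). The operation which joins the copies imitates
the smoothing of an intersection point of two rational curves, used for
example in \cite{IKS3}.

Section \ref{real} contains the whole proof of Theorem \ref{main}: the
lower bound is Theorem \ref{kb} and the upper bound is Lemma \ref{upper}.
Section \ref{imag} is a supplement. There we recover the logarithmic
equivalence established in \cite{IKS2} for a fixed number of imaginary
points.

\section{Asymptotics for real point conditions}\label{real}

\subsection{Notation}

Let $\Sigma$ be one of the surfaces $\PP^2$, $Q=\PP^1\times\PP^1$, $P_1$,
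$P_2$, $P_3$, where $P_k$ is the plane blown up at $k$ fixed points of
the torus. The real structure is the tautological one, and $D$ is an
ample divisor.

In standard toric coordinates each side of the Newton polygon $\Pi$ of
$D$ is horizontal, vertical, or of slope $-1$, and at least one side is
horizontal. Let $h$ be the height of $\Pi$, let $p$ and $q$ be the lengths
of its bottom and top sides, and let $\lambda$ and $\rho$ be the heights
of its left and right sides of slope $-1$. A missing side counts as $0$.
Since $c_1(\Sigma)\cdot D$ is the lattice perimeter of $\Pi$, we have
$$
p-q=\rho-\lambda,\qquad a:=c_1(\Sigma)\cdot D=2h+p+q .
$$
Inverting both toric coordinates replaces $\Pi$ by $-\Pi$. We may
therefore assume that $p\ge q$, and then $p\ge1$. Passing from $D$ to $nD$
multiplies all these numbers by $n$.

The number $N_D$ counts the irreducible complex rational curves in $|D|$
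through $a-1$ generic points; it equals the genus zero Gromov-Witten
invariant. When the points are real, $W_D$ counts the real curves among
them, a curve with $s$ solitary nodes having the sign $(-1)^s$. In
particular, $W_D\le N_D$.

\subsection{Floor diagrams}

Consider a finite tree whose arcs $\eps$ are oriented and carry positive
integer weights $w_\eps$. The \emph{divergence} $\dv(x)$ of a node $x$ is
the total weight entering $x$ minus the total weight leaving $x$. The tree
is a \emph{diagram of class $D$} if its nodes are divided into
\emph{floors} and \emph{elevators}, each arc joins a floor and an
elevator, and the following holds.
\begin{itemize}
\item[(a)] Exactly $p$ elevators, the \emph{sources}, have a single arc,
which is outgoing and of weight $1$. Exactly $q$ elevators, the
\emph{sinks}, have a single arc, which is incoming and of weight $1$.
Every other elevator has one incoming and one outgoing arc, of equal
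weights.
\item[(b)] There are $h$ floors. Each floor $v$ carries a label
$(\alpha_v,\beta_v)\in\{0,1\}^2$ with $\beta_v-\alpha_v=\dv(v)$, and
$\sum\alpha_v=\lambda$, $\sum\beta_v=\rho$.
\end{itemize}
A diagram $\Gamma$ has $h-1$ two-valent elevators, hence $r=a-1$ nodes and
$r-1$ arcs. All its divergences lie in $\{-1,0,1\}$.

A \emph{marking} of $\Gamma$ is a bijection from its nodes to
$\{1,\dots,r\}$ which increases along every arc. Let $\nu(\Gamma)$ be the
number of markings up to automorphisms of $\Gamma$, and put
$\mu(\Gamma)=\prod_\eps w_\eps$.

\begin{theorem}\label{BM}
{\rm (Brugall\'e and Mikhalkin \cite[Theorems 3.6 and 3.9]{BM}).}
With $\Gamma$ running over the isomorphism classes of diagrams of
class $D$,
$$
N_D=\sum_\Gamma\mu(\Gamma)\nu(\Gamma),\qquad
W_D=\sum_{\Gamma:\ \mu(\Gamma)\ \mathrm{odd}}\nu(\Gamma).
$$
\end{theorem}

Our trees are the genus zero floor diagrams of \cite{BM} with a node
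inserted in each edge. The number $\alpha_v$ is denoted there by
$\theta(v)$, and $\mu(\Gamma)$ is the product of the squared weights of
the edges.

\subsection{Key bound}

\begin{theorem}\label{kb}
For every $n\ge1$,
$$
W_{nD}\ge\frac{(an-2)!}{(3a)^{2an}},\qquad a=c_1(\Sigma)\cdot D .
$$
\end{theorem}

The proof is given in \ref{proofkb}.

\subsection{Main theorem}

\begin{theorem}\label{main}
{\rm (Itenberg, Kharlamov and Shustin \cite{IKS2}).}
For any ample divisor $D$ on $\Sigma=\PP^2$, $Q$, $P_1$, $P_2$ or $P_3$,
with the tautological real structure,
$$
\log W_{nD}=\log N_{nD}+O(n),\qquad
\log N_{nD}=(c_1(\Sigma)\cdot D)\,n\log n+O(n).
$$
\end{theorem}

{\bf Proof}. Theorem \ref{kb} and Lemma \ref{upper} below, applied to
$nD$, give
$$
\frac{(an-2)!}{(3a)^{2an}}\le W_{nD}\le N_{nD}\le(84\,an)^{an}.
$$
Both outer terms have logarithm $an\log n+O(n)$.
\proofend

\begin{lemma}\label{upper}
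One has $N_D\le(84\,r)^r$, where $r=c_1(\Sigma)\cdot D-1$.
\end{lemma}

{\bf Proof}. There are at most $4^r$ trees with $r$ nodes, since a walk
around a tree encodes it by a word of length $2r-2$ in two letters. A node
of a diagram is of one of seven kinds: three for elevators and four for
floors. The kinds determine the divergences. These in turn determine the
weight and orientation of each arc $\eps$, because the divergences on one
side of $\eps$ add up to $w_\eps$ if $\eps$ points to that side, and to
$-w_\eps$ otherwise. So there are at most $28^r$ diagrams, and it suffices
to show that $\mu(\Gamma)\nu(\Gamma)\le(3r)^r$ for each of them.

Given a marking $f$ of $\Gamma$, assign to each arc $\eps=(x\to y)$ the
positive integer $l_\eps=f(y)-f(x)$. These integers determine $f$, as
$\Gamma$ is connected and $\min f=1$. They satisfy
$$
\sum_\eps w_\eps l_\eps=\sum_x f(x)\dv(x)\le r^2 .
$$
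Hence the unit cubes $\prod_\eps(l_\eps-1,l_\eps]$, one for each marking,
are disjoint and lie in the simplex
$\{t\in\R^{r-1}:\ t_\eps\ge0,\ \sum w_\eps t_\eps\le r^2\}$. Comparing
volumes, and using $r!\ge(r/3)^r$, we get
$$
\nu(\Gamma)\le\frac{r^{2r-2}}{(r-1)!\;\mu(\Gamma)}
\le\frac{(3r)^r}{\mu(\Gamma)} .
$$
\proofend

\subsection{Proof of the key bound (Theorem \ref{kb})}\label{proofkb}

\begin{lemma}\label{levels}
Let a diagram $\Gamma$ with $r$ nodes have at most $k$ nodes on each
oriented path and at most $k$ arcs at each node. Then
$\nu(\Gamma)\ge(r-1)!/k^{2r}$.
\end{lemma}

{\bf Proof}. Define the \emph{level} of a node as the largest number of
nodes on an oriented path ending at it. The level lies in $\{1,\dots,k\}$
and increases along every arc. Let $r_j$ nodes have level $j$. Numbering
the nodes level by level, in any order within a level, we obtain
$r_1!\cdots r_k!$ markings. This is at least $r!/k^r$, by the multinomial
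theorem.

Next, list the nodes so that each one after the first is adjacent to an
earlier one. For an automorphism there are at most $r$ choices for the
image of the first node, and at most $k$ for each subsequent one. So
$\Gamma$ has at most $rk^r$ automorphisms, and the bound follows.
\proofend

By Theorem \ref{BM} and Lemma \ref{levels} with $r=an-1$, it remains to
find one diagram $\Gamma_n$ of class $nD$ which has all weights $1$ and
satisfies the hypothesis of the lemma with $k=3a$.

We use a single operation on forests. Let a source $s$ and a floor $u$ lie
in different components. To \emph{thread $s$ through $u$} is to add a new
node $s'$ and two arcs of weight $1$,
$$
s'\to u\to s .
$$
Now $s$ is a two-valent elevator, and $s'$ replaces it as a source, which
can be threaded further. Threading merges the two components. It preserves
the divergences of the floors and the numbers of sources and sinks.

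\smallskip
{\it A diagram of class $D$.} Take $\lambda$ floors labelled $(1,1)$,
$\rho-\lambda$ floors labelled $(0,1)$, and $h-\rho$ floors labelled
$(0,0)$. Attach a source to each floor labelled $(0,1)$. Then attach $q$
more sources and $q$ sinks to any one floor. This forest has $h$
components and $\rho-\lambda+q=p\ge1$ sources, and it satisfies (a) and
(b). Threading one source successively through the floors of the other
$h-1$ components, we get a diagram $T$ of class $D$ with all weights $1$.

\smallskip
{\it A diagram of class $nD$.} Take copies $T_1,\dots,T_n$ of $T$, and
choose a source $s_i$ and a floor $u_i$ in each $T_i$. For every even
$i<n$, thread $s_i$ through $u_{i-1}$ and $u_{i+1}$, in the order which
produces the path
$$
s_i''\to u_j\to s_i'\to u_l\to s_i,\qquad
\{j,l\}=\{i-1,i+1\},\quad j\equiv1,\ \ l\equiv3\pmod 4 .
$$
If $n$ is even, thread $s_n$ through $u_{n-1}$. Each copy is joined exactly
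once to the next, so the result is a tree. It is therefore a diagram
$\Gamma_n$ of class $nD$ with all weights $1$.

An oriented path in $\Gamma_n$ can pass from one copy to another only by
moving forward in the list
$$
\text{index}\equiv1\ (\mathrm{mod}\ 4),\qquad
\text{index}\equiv3\ (\mathrm{mod}\ 4),\qquad
\text{even index}.
$$
So it meets at most three copies, with $a-1$ nodes each, and at most two
of the added nodes. Hence it has fewer than $3a$ nodes. Finally, $T$ has
$a-2$ arcs and joining the copies adds at most four arcs at any node, so
all valencies are at most $a+2\le3a$.
\proofend

This completes the proof of Theorems \ref{plane} and \ref{main}.

\section{Point conditions with imaginary pairs}\label{imag}

Let $W_{D,m}$ be the Welschinger invariant for configurations made of $m$
pairs of conjugate points and $a-1-2m$ real points. The next statement
covers all the fixed values of $m$ for which \cite{IKS2} proves the
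logarithmic equivalence. The further results of that paper, on positivity
in each degree, on monotonicity, and on $m$ growing with $n$, are not
considered here.

\begin{theorem}\label{mixed}
Fix $m\ge1$, and assume that $m\le2$, or that $\Sigma=\PP^2$ and $m=3$, or
that $\Sigma=Q$. Then $\log W_{nD,m}=\log N_{nD}+O(n)$ as $n\to\infty$.
\end{theorem}

\subsection{Counting formulas}

Put $r=an-1$, and let $S$ be a set of $m$ disjoint pairs
$\{i,i+1\}\subset\{1,\dots,r\}$. A marking of a diagram of class $nD$ is
\emph{compatible} with $S$ if each pair marks either two adjacent nodes,
or two elevators which both enter, or both leave, the same floor. The
weight of an elevator is that of its arcs. We use two formulas for
$W_{nD,m}$, both of them sums over the isomorphism classes of marked
diagrams.

\smallskip
(A) (See \cite[Theorem 2.13]{BJ} and \cite{GS}.) For any $S$, the
invariant $W_{nD,m}$ is the value at $y=-1$ of a sum of products, one for
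each compatible marked diagram. With
$[w]=(y^{w/2}-y^{-w/2})/(y^{1/2}-y^{-1/2})$, the factors are $[w]^2$ for an
unpaired elevator of weight $w$, $[2w]/[2]$ for an elevator of weight $w$
paired with a floor, and $[w][w'][w+w']/[2]$ for two paired elevators of
weights $w,w'$. In particular, if all paired elevators have weight $1$,
the term is $1$ when $\mu(\Gamma)$ is odd and $0$ otherwise.

\smallskip
(B) (See \cite[Definition 3.8 and Theorem 3.9]{BM}.) Let $\Sigma=Q$, and
let $S$ consist of the last $2m$ marks. Then $W_{nD,m}$ is a sum of
nonnegative terms, and a compatible marked diagram with all weights $1$
contributes $1$. (The signs in the general formula of \cite{BM} come from
floors of odd divergence, and for a rectangle there are none.)

\subsection{Proof of Theorem \ref{mixed}}

For $\Sigma=Q$ use (B). Otherwise use (A), with $S$ formed by the first
$m$ of the pairs $\{1,2\}$, $\{r-1,r\}$, $\{3,4\}$. We check that all
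paired elevators then have weight $1$, so that again no term is negative.

An elevator with mark at most $2$ is a source, or leaves a floor without
incoming arcs. Since divergences are at least $-1$, its weight is $1$. The
marks $r-1,r$ are treated symmetrically. For $\PP^2$, where every floor has
divergence $1$, consider an elevator with mark at most $4$ which is not a
source. The nodes with smaller marks include a floor and at most two
sources, and no arc enters this set. So the total weight leaving it is at
most $2-1=1$.

It remains to find enough compatible markings of $\Gamma_n$. Every floor
of $\Gamma_n$ has nonnegative divergence, and hence an incoming arc. Each
copy $T_i$ with $i\equiv1\pmod4$ contains a floor preceded by no other
floor of $\Gamma_n$. Take two of its sources or, if it has only one, that
source and the floor. No arc enters this pair from outside. Similarly,
each copy of even index contains a floor followed by no other floor. Take
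two of its sinks; if it has only one, take that sink and the floor; if it
has none, take the floor and any adjacent elevator. No arc leaves this
pair.

The pairs obtained from different copies are disjoint. For large $n$ we can
thus put the initial pairs of $S$ on pairs of the first type, and the final
pairs of $S$ on pairs of the second type. Numbering the other $r-2m$ nodes
level by level, as in Lemma \ref{levels}, we find
$$
\frac{(r-2m)!}{r\,(3a)^{2r}}\le W_{nD,m}\le N_{nD}.
$$
The left-hand side has logarithm $an\log n+O(n)$, and by
Theorem \ref{main} so has the right-hand side.
\proofend

\end{document}
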